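\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[textheight=22cm,textwidth=15.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newproof{pfA}{Proof of Theorem \ref{TH:tracking}}
\newproof{pfB}{Proof of Theorems \ref{TH:main} and \ref{TH:converse}}
\newproof{pfC}{Proof of Corollary \ref{COR:auto}}
\newdefinition{remark}{Remark}
\newdefinition{example}{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Am}{\mathfrak{A}}

\begin{document}

\begin{frontmatter}
\title{The non-local reduction principle for cones of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider continuous cocycles in a Hilbert space that satisfy a squeezing inequality for an indefinite quadratic form. The reduction principle of Smith and Anikushin states that the amenable sets of such a cocycle are graphs over the negative subspace of the form. Its known versions assume that this subspace is finite-dimensional, that a compactness condition holds and that an amenable trajectory exists. We treat negative subspaces of any dimension, without compactness or Lipschitz assumptions, and construct the amenable trajectories. For semilinear equations with a merely continuous nonlinearity, and for differentiable cocycles, we replace finite dimensionality by a linear condition that is necessary and sufficient. This condition holds automatically for semilinear parabolic equations. For general cocycles the principle is equivalent to exponential tracking. Over a compact base the graphs depend continuously on the base point. In infinite rank, without a further condition, the amenable set can be homeomorphic to any closed subset of a Hilbert space.
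\end{abstract}
\end{frontmatter}

\section{Introduction}

Let us fix the setting and formulate the results.

Throughout, $\vartheta^t$ is a continuous flow on a metric space $\QQ$ and $\HH$ is a real Hilbert space. A complex space is regarded as a real one, and spectra refer to complexifications. A \textit{cocycle} is a jointly continuous map $(t,q,x)\mapsto\psi^t(q,x)$ from $\RR_+\times\QQ\times\HH$ to $\HH$ with
\[
\psi^0(q,x)=x,\qquad \psi^{t+s}(q,x)=\psi^t(\vartheta^s q,\psi^s(q,x)).
\]
A \textit{trajectory over $q$} is a continuous function $u$, defined on a right half-line or on $\RR$, such that $u(t+s)=\psi^t(\vartheta^sq,u(s))$ for $t\ge0$. We retain two hypotheses of Anikushin \cite{A1}, together with their labels.

\begin{enumerate}
\item[\textbf{(H1)}] $P=P^*\in\mathcal L(\HH)$, and $\HH=\HH^+\oplus\HH^-$ is an orthogonal $P$-invariant decomposition. The form $V(x):=(Px,x)$ is positive on $\HH^+\setminus\{0\}$ and negative on $\HH^-\setminus\{0\}$.
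\item[\textbf{(H3)}] There are $\delta,\nu>0$ such that the difference $w$ of any two trajectories over the same point satisfies, for $l\le r$ in its domain,
\[
e^{2\nu r}V(w(r))-e^{2\nu l}V(w(l))\le-\delta\int_l^re^{2\nu s}|w(s)|^2ds.
\]
\end{enumerate}

A trajectory $u$ defined on $\RR$ is \textit{amenable} if $\int_{-\infty}^0e^{2\nu s}|u(s)|^2ds<\infty$. The \textit{amenable set} $\Am(q)$ consists of the values $u(0)$ of amenable trajectories over $q$. Let $\Pi$ be the orthogonal projector onto $\HH^-$ and let $\Pi_q$ be its restriction to $\Am(q)$. The number $\dim\HH^-$ is the \textit{rank} of the cone $\mathcal C:=\{x\mid V(x)\le0\}$.

Theorem 1 of \cite{A1}, which extends results of R.~A.~Smith \cite{S86,S94}, says that $\Pi_q\colon\Am(q)\to\HH^-$ is a homeomorphism under three more assumptions:
\begin{itemize}
\item the rank is finite;
\item every $\Am(q)$ is non-empty;
\item either $P$ is compact, or the maps $\psi^t(q,\cdot)$ are compact for some $t>0$.
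\end{itemize}
We shall discard the third assumption. The second will be expressed through
\begin{equation}\label{EQ:M}
M(q):=\sum_{k=2}^\infty e^{-2\nu k}\inf_{x\in\HH}\int_0^2|\psi^s(\vartheta^{-k}q,x)|^2ds\in[0,\infty].
\end{equation}
Taking $x=0$ shows that $M$ is bounded whenever $\QQ$ is compact. To relax the first assumption we distinguish two classes of cocycles.

The cocycle is \textit{semilinear} if its trajectories over $q$ are the mild solutions of
\begin{equation}\label{EQ:semilinear}
\dot u=Au+Bf(\vartheta^tq,u)+g(\vartheta^tq),
\end{equation}
and mild solutions are determined by their initial values on every interval. Here $A$ generates a $C_0$-semigroup in $\HH$, $\Xi$ is a Hilbert space, and $B\in\mathcal L(\Xi,\HH)$. The maps $f\colon\QQ\times\HH\to\Xi$ and $g\colon\QQ\to\HH$ are only assumed continuous. We put
\[
A_\lambda:=A+\nu I-\lambda BB^*P.
\]

The cocycle is \textit{differentiable} if each map $\psi^t(q,\cdot)$ is of class $C^1$ and its derivative $D\psi^t(q,x)$ is locally bounded in $(t,q,x)$.

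We use the following alternative hypotheses.
\begin{enumerate}
\item[\textbf{(H2a)}] $\dim\HH^-<\infty$.
\item[\textbf{(H2b)}] The cocycle is semilinear, and $A_\lambda$ has dense range for arbitrarily large values of $\lambda$.
\item[\textbf{(H2c)}] The cocycle is differentiable, and for every $q$ there are infinitely many $n\in\mathbb N$ with the following property: for some $x\in\HH$ the spectrum of $D\psi^n(\vartheta^{-n}q,x)$ omits at least one point of the circle $|z|=e^{-\nu n}$.
\end{enumerate}

\begin{theorem}\label{TH:main}
Suppose that \textbf{(H1)}, \textbf{(H3)} and one of \textbf{(H2a)}, \textbf{(H2b)}, \textbf{(H2c)} hold.
\begin{enumerate}
\item[1)] $\Am(q)\ne\emptyset$ if and only if $M(q)<\infty$. In this case $\Pi_q\colon\Am(q)\to\HH^-$ is a homeomorphism.
\item[2)] If $M$ is locally bounded, in particular if $\QQ$ is compact, then the map $\Phi(q,\zeta):=\Pi_q^{-1}\zeta$ is continuous on $\QQ\times\HH^-$.
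\end{enumerate}
\end{theorem}

Item 2) answers Problem 1 of \cite{A1}, which asks when $\Phi$ is continuous, for every compact base. Over a general base continuity can fail (Example \ref{EX:disc}). The next theorem shows that \textbf{(H2b)} and \textbf{(H2c)} cannot be weakened.

\begin{theorem}\label{TH:converse}
Suppose that \textbf{(H1)} and \textbf{(H3)} hold and that, for some $q$, the set $\Pi\Am(q)$ has an interior point in $\HH^-$.
\begin{enumerate}
\item[1)] If the cocycle is semilinear, then $A_\lambda$ has a bounded inverse for all large $\lambda$.
\item[2)] If the cocycle is differentiable, then for every $t>0$ there is $x$ such that the spectrum of $D\psi^t(\vartheta^{-t}q,x)$ is disjoint from the circle $|z|=e^{-\nu t}$.
\end{enumerate}
\end{theorem}

Thus, over a compact base, the reduction principle is equivalent to \textbf{(H2b)} for semilinear cocycles and to \textbf{(H2c)} for differentiable ones. Some condition is needed: in Example \ref{EX:closed} the amenable set is a copy of an arbitrary closed subset of a Hilbert space. For many equations, however, the condition is a consequence of \textbf{(H1)} and \textbf{(H3)}.

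\begin{corollary}\label{COR:auto}
Suppose that \textbf{(H1)} and \textbf{(H3)} hold and $\QQ$ is compact. In each of the following cases, whatever the rank, every $\Pi_q$ is a homeomorphism onto $\HH^-$ and $\Phi$ is continuous.
\begin{enumerate}
\item[1)] The cocycle is semilinear, and $\|(A-zI)^{-1}B\|$ takes arbitrarily small values at regular points $z$ of $A$ on the line $\operatorname{Re}z=-\nu$. This holds for every $B$ if $A$ generates an analytic semigroup.
\item[2)] The cocycle is semilinear, $B$ is compact, and the line $\operatorname{Re}z=-\nu$ contains a regular point of $A$.
\item[3)] The cocycle is differentiable, and for some analytic semigroup $T(\cdot)$ we have $\|D\psi^h(q,x)-T(h)\|\to0$ as $h\to0+$, uniformly on compact subsets of $\QQ\times\HH$.
\end{enumerate}
\end{corollary}

Case 1) includes ordinary differential equations in $\HH$ and parabolic equations on unbounded domains. Case 3) admits unbounded nonlinearities. For instance, it covers globally solvable parabolic equations with a $C^1$ nonlinearity $X^\alpha\to X$, $\alpha<1$, in the setting of \cite{Henry} with $\HH=X^\alpha$. There the variational equation gives $\|D\psi^h-T(h)\|=O(h^{1-\alpha})$.

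For cocycles with no additional structure we have the following characterization.

\begin{theorem}\label{TH:tracking}
Under \textbf{(H1)} and \textbf{(H3)} the following are equivalent.
\begin{enumerate}
\item[(a)] For every $q$ the map $\Pi_q\colon\Am(q)\to\HH^-$ is a homeomorphism.
\item[(b)] For every $q$ and $x\in\HH$ there is an amenable trajectory $v$ over $q$ with
\[
\int_0^\infty e^{2\nu s}|\psi^s(q,x)-v(s)|^2ds<\infty.
\]
\item[(c)] For every $q$ there is an amenable trajectory $u^*$ over $q$ such that the set $\Pi\psi^t(\vartheta^{-t}q,u^*(-t)+\mathcal C)$ is dense in $\HH^-$ for all $t>0$.
\end{enumerate}
The trajectory $v$ in (b) is unique.
\end{theorem}

The closest earlier work is Anikushin's continuation \cite{A2} of \cite{A1}. It constructs inertial manifolds and foliations for asymptotically compact cocycles and cone fields of finite rank in Banach spaces, and proves exponential tracking for Lipschitz cocycles. The existence of amenable trajectories is postulated there. Continuity of $\Phi$ is obtained in \cite{A2,A3} from compactness and a uniformly bounded family of backward trajectories. We stay with a constant cone in a Hilbert space and do not study the smoothness of the graphs.

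Invariant graphs of infinite dimension are known for Lipschitz perturbations of a linear system with an exponential splitting, under a gap condition; see \cite{Mik,Chen,CKO}. The abstract theory in \cite{Chen} takes the solvability of the relevant boundary value problems as a hypothesis. Here neither a splitting nor a Lipschitz bound is assumed, and that solvability is the main thing to be proved.

The overall scheme is Hadamard's, in the form used in \cite{S86,A1}: one solves a boundary value problem on $[-n,0]$ and lets $n\to\infty$. For the standard cone it is classical to obtain convergence and tracking from a squeezing estimate \cite{MPS,Rob,Zelik}. Our estimates are in $L_2$ with respect to time, so they need neither invertibility of $P$ nor a Lipschitz bound.

In finite rank the boundary value problem is solved by invariance of domain. In infinite rank it becomes a question about surjectivity of an expanding map. Nirenberg's problem on such maps has a positive answer in the differentiable case \cite{CL} and a negative one in general \cite{IP}. For \eqref{EQ:semilinear} we replace invariance of domain by a monotone variational inequality, in the spirit of the treatment of Hammerstein equations in \cite{BB}. For cocycles of infinite rank that are neither semilinear nor differentiable we have Theorem \ref{TH:tracking}, but no linear test.

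Section \ref{SEC:structure} contains the basic estimates and the construction of amenable trajectories. Section \ref{SEC:Phi} deals with the continuity of $\Phi$ and Theorem \ref{TH:tracking}. Sections \ref{SEC:semilinear} and \ref{SEC:diff} treat the two classes of cocycles and complete the remaining proofs. Examples are given in Section \ref{SEC:examples}. The linear facts that we need are proved in \ref{SEC:linear}.

\section{Structure of amenable sets}\label{SEC:structure}

In Sections \ref{SEC:structure}--\ref{SEC:diff} we assume \textbf{(H1)} and \textbf{(H3)}. Write $x^-=\Pi x$ and $x^+=x-\Pi x$, and put
\[
|x|_\pm^2:=\pm V(x^\pm),\qquad p:=\|P\|,\qquad\kappa:=\delta/p.
\]
Then $V(x)=|x|_+^2-|x|_-^2$, and $|\cdot|_\pm$ is a possibly incomplete Euclidean norm on $\HH^\pm$. The following property will be derived when it is needed.
\begin{enumerate}
\item[\textbf{(UN)}] The norms $|\cdot|_-$ and $|\cdot|$ are equivalent on $\HH^-$.
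\end{enumerate}

For a function $w$ of time put $\|w\|_{l,r}^2:=\int_l^re^{2\nu s}|w(s)|^2ds$ and $[w]_t:=e^{2\nu t}V(w(t))$. In this notation \textbf{(H3)} reads
\begin{equation}\label{EQ:H3}
[u-v]_r+\delta\|u-v\|_{l,r}^2\le[u-v]_l.
\end{equation}
In this section and the next, $C$ denotes constants that depend only on $p,\delta,\nu$. By Young's inequality,
\begin{equation}\label{EQ:Young}
|V(x+y)-V(x)|\le\tfrac\delta8|x|^2+C|y|^2.
\end{equation}

\begin{lemma}\label{LEM:L2}
Let $q_n\to q$ and $-\infty\le l<r<\infty$. Let $u_n$ be trajectories over $q_n$ such that, for every $l'\in(l,r)$, they are defined at $l'$ for large $n$ and converge in $L_2(l',r;\HH)$. Then $u_n$ converges locally uniformly on $(l,\infty)$ to a trajectory over $q$.
\end{lemma}
\begin{proof}
Every subsequence has a further subsequence that converges almost everywhere on $(l,r)$. If it converges to $x$ at time $s$, then by continuity of the cocycle it converges to $\psi^{t-s}(\vartheta^sq,x)$ locally uniformly in $t\ge s$. Letting $s\downarrow l$ we get a limit trajectory on $(l,\infty)$. This trajectory is determined by the $L_2$ limit, so the whole sequence converges to it.\qed
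\end{proof}

\begin{lemma}\label{LEM:exp}
Let $w$ be the difference of two trajectories over $q$.
\begin{enumerate}
\item[1)] For $l\le t\le r$ in the domain of $w$,
\begin{equation}\label{EQ:forward}
\|w\|_{t,r}^2\le\delta^{-1}e^{2\nu r}|w(r)|_-^2+e^{-\kappa(t-l)}\|w\|_{l,r}^2.
\end{equation}
\item[2)] If both trajectories are amenable, then for $t\le r$
\begin{gather}
\delta\|w\|_{-\infty,t}^2\le-[w]_t\le e^{2\nu t}|w(t)|_-^2,\label{EQ:amenable}\\
\|w\|_{-\infty,t}^2\le e^{-\kappa(r-t)}\|w\|_{-\infty,r}^2.\label{EQ:backward}
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
1) Put $E(t)=\|w\|_{t,r}^2$ and $\varepsilon=\delta^{-1}e^{2\nu r}|w(r)|_-^2$. By \eqref{EQ:H3},
\[
E(t)\le\varepsilon+\delta^{-1}pe^{2\nu t}|w(t)|^2=\varepsilon-\kappa^{-1}E'(t).
\]
Hence $e^{\kappa t}(E(t)-\varepsilon)$ is non-increasing, which gives \eqref{EQ:forward}.

2) As in \cite[Lemma 1]{A1}, amenability provides $l_k\to-\infty$ with $[w]_{l_k}\to0$, and \eqref{EQ:amenable} follows from \eqref{EQ:H3}. Consequently $E(t)=\|w\|^2_{-\infty,t}$ satisfies $\kappa E\le E'$. This gives \eqref{EQ:backward}.\qed
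\end{proof}

\begin{lemma}\label{LEM:closed}
The map $\Pi_q$ is a homeomorphism onto a closed subset of $\HH^-$. The amenable trajectory $u$ over $q$ with $\Pi u(0)=\zeta$ is unique and depends continuously on $\zeta$, locally uniformly in time. If $\Pi\Am(q)$ has an interior point, then \textbf{(UN)} holds.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{EQ:amenable}. Suppose that $u_n$ are amenable and $\Pi u_n(0)$ is a Cauchy sequence for $|\cdot|_-$. By \eqref{EQ:amenable}, $u_n$ is a Cauchy sequence for $\|\cdot\|_{-\infty,0}$. By Lemma \ref{LEM:L2} it converges locally uniformly to an amenable trajectory. This proves closedness and continuity.

Let $\Pi u^*(0)$ be an interior point, where $u^*$ is amenable. If \textbf{(UN)} fails, there are amenable $u_n$ for which $\gamma_n=\Pi(u_n(0)-u^*(0))$ has a fixed norm $|\gamma_n|=s>0$, while $|\gamma_n|_-\to0$. The preceding argument gives $u_n(0)\to u^*(0)$, a contradiction.\qed
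\end{proof}

The next lemma takes the place of compactness.

\begin{lemma}\label{LEM:limit}
Let $u_n$ be trajectories over $q$ on $[-T_n,\infty)$, where $T_n\to\infty$. Suppose that $\|u_n\|_{-T_n,0}\le K$ and $\Pi u_n(0)\to\zeta$. Then there is an amenable trajectory $u$ over $q$ with $\Pi u(0)=\zeta$ and $\|u\|_{-\infty,0}\le K$.
\end{lemma}
\begin{proof}
For $-T<t<0$, inequality \eqref{EQ:forward} gives
\[
\limsup_{m,n\to\infty}\|u_n-u_m\|_{t,0}^2\le4K^2e^{-\kappa(t+T)}.
\]
Since $T$ is arbitrary, $u_n$ converges in $L_2(t,0;\HH)$ for every $t<0$. Lemma \ref{LEM:L2} provides $u$, and the bound passes to the limit.\qed
\end{proof}

For $\tau>0$ define $G_{\tau,q,x}\colon\HH^-\to\HH^-$ by
\[
G_{\tau,q,x}(b):=\Pi\psi^\tau(q,x+b).
\]
We shall verify the following property in each of our three cases.
\begin{enumerate}
\item[\textbf{(S)}] For every $q$ there are infinitely many $n\in\mathbb N$ such that $G_{n,\vartheta^{-n}q,x}$ is onto for all $x\in\HH$.
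\end{enumerate}

\begin{lemma}[cf. {\cite[Lemma 3]{A1}}]\label{LEM:G}
Under \textbf{(UN)} the map $G=G_{\tau,q,x}$ is onto as soon as its range is open. In particular, \textbf{(H2a)} implies \textbf{(S)}.
\end{lemma}
\begin{proof}
By \eqref{EQ:H3}, $|G(b_1)-G(b_2)|_-\ge e^{-\nu\tau}|b_1-b_2|_-$. So the continuous map $G$ is injective and, under \textbf{(UN)}, has closed range. The first claim follows since $\HH^-$ is connected. Under \textbf{(H2a)}, property \textbf{(UN)} is clear and the range is open by invariance of domain.\qed
\end{proof}

We now construct amenable trajectories without having one to compare with. The comparison is made with a chain of unrelated pieces of trajectories. The errors at the junctions are controlled by averaging over the junction times.

\begin{proposition}\label{PROP:exist}
If $\Am(q)\neq\emptyset$, then $M(q)<\infty$. Conversely, let \textbf{(S)} hold and $M(q)<\infty$. Then for every $\zeta\in\HH^-$ there is an amenable trajectory $u$ over $q$ with $\Pi u(0)=\zeta$ and
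\begin{equation}\label{EQ:apriori}
\|u\|_{-\infty,0}^2\le C\Big(1+|\zeta|^2+M(q)+\max_{0\le s\le2}|\psi^s(\vartheta^{-2}q,0)|^2\Big).
\end{equation}
\end{proposition}
\begin{proof}
If $u$ is amenable, the choice $x=u(-k)$ in \eqref{EQ:M} gives $M(q)\le2\|u\|_{-\infty,0}^2$.

For the converse, let $w_k$, $k\ge2$, be trajectories over $q$ that start at time $-k$. Take $w_2(-2)=0$. For $k\ge3$ choose $w_k(-k)$ so that the $k$-th infimum in \eqref{EQ:M} is attained up to an error $1$. Then
\[
\Sigma:=\sum_{k\ge2}\|w_k\|_{-k,-k+2}^2\le C\Big(1+M(q)+\max_{0\le s\le2}|\psi^s(\vartheta^{-2}q,0)|^2\Big).
\]
For $n\ge3$ as in \textbf{(S)} there is a trajectory $u_n$ on $[-n,\infty)$ with
\[
u_n(-n)-w_n(-n)\in\HH^-,\qquad\Pi u_n(0)=\zeta.
\]
For $s\in[0,1]$ put $t_n=-n$, $t_1=0$, and $t_k=-k+s$ for $2\le k<n$. Apply \eqref{EQ:H3} to $u_n$ and $w_k$ on $[t_k,t_{k-1}]\subset[-k,-k+2]$ and sum over $k$. Since $[u_n-w_n]_{-n}\le0$, we obtain
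\[
\delta\sum_{k=2}^n\|u_n-w_k\|_{t_k,t_{k-1}}^2\le|\zeta-w_2(0)|_-^2+\sum_{k=2}^{n-1}\big([u_n-w_k]_{t_k}-[u_n-w_{k+1}]_{t_k}\big).
\]
The left side is at least $\frac\delta2\|u_n\|_{-n,0}^2-\delta\Sigma$. By \eqref{EQ:Young}, the $k$-th term of the last sum is at most
\[
e^{2\nu t_k}\Big(\tfrac\delta4|u_n(t_k)|^2+C|w_k(t_k)|^2+C|w_{k+1}(t_k)|^2\Big).
\]
Integration over $s\in[0,1]$ yields
\[
\tfrac\delta4\|u_n\|_{-n,0}^2\le|\zeta-w_2(0)|_-^2+C\Sigma.
\]
It remains to apply Lemma \ref{LEM:limit}.\qed
\end{proof}

\section{The map $\Phi$ and exponential tracking}\label{SEC:Phi}

\begin{proposition}\label{PROP:Phi}
If \textbf{(S)} holds and $M$ is locally bounded, then $\Phi$ is continuous.
\end{proposition}
\begin{proof}
Let $(q_n,\zeta_n)\to(q,\zeta)$, and let $u_n$ and $u$ be the corresponding amenable trajectories. By \eqref{EQ:apriori} there is $K$ that bounds $\|u\|_{-\infty,0}$ and all $\|u_n\|_{-\infty,0}$.

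Fix $T>1$ and let $v_n$ be the trajectory over $q_n$ with $v_n(-T)=u(-T)$. Then $v_n\to u$ uniformly on $[-T,0]$. Applying \eqref{EQ:forward} to $u_n-v_n$ we get
\[
\limsup_{n\to\infty}\|u_n-u\|_{-1,0}^2=\limsup_{n\to\infty}\|u_n-v_n\|_{-1,0}^2\le4K^2e^{-\kappa(T-1)}.
\]
Hence $u_n\to u$ in $L_2(-1,0;\HH)$, and $u_n(0)\to u(0)$ by Lemma \ref{LEM:L2}.\qed
\end{proof}

\begin{lemma}\label{LEM:track}
Let $u^*$ and $v$ be amenable trajectories over $q$, and let $u$ be a trajectory over $q$ on $[0,\infty)$. Suppose that $V(v(T)-u(T))\ge0$ for some $T\ge1$. Then
\begin{equation}\label{EQ:junction}
\delta\|v-u^*\|_{-\infty,s}^2+\delta\|v-u\|_{s,T}^2\le[v-u]_s-[v-u^*]_s\qquad(0\le s\le1),
\end{equation}
and
\begin{equation}\label{EQ:track}
\|v-u^*\|_{-\infty,0}^2+\|v-u\|_{0,T}^2\le C\|u-u^*\|_{0,1}^2.
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{EQ:junction} is the sum of \eqref{EQ:amenable} and \eqref{EQ:H3}. Its left side is at least
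\[
\delta\|v-u^*\|_{-\infty,0}^2+\tfrac\delta2\|v-u\|_{0,T}^2-\delta\|u-u^*\|_{0,1}^2.
\]
By \eqref{EQ:Young}, its right side is at most $e^{2\nu s}\big(\frac\delta8|v(s)-u(s)|^2+C|u(s)-u^*(s)|^2\big)$. Integrating over $s\in[0,1]$ gives \eqref{EQ:track}.\qed
\end{proof}

We shall use Kirszbraun's theorem \cite{Kir} in its finite form. Let $a_1,\dots,a_k$ and $b_1,\dots,b_k,b$ be points of two Euclidean spaces with $|a_i-a_j|\le|b_i-b_j|$ for all $i,j$. Then the convex hull of the $a_i$ contains a point $a$ with $|a-a_i|\le|b-b_i|$ for all $i$.

\begin{pfA}
By Lemma \ref{LEM:closed}, (a) says exactly that $\Pi\Am(q)=\HH^-$ for all $q$. If two trajectories $v,v'$ are as in (b), then $\|v-v'\|_{-\infty,\infty}<\infty$. Letting $r\to\infty$ in \eqref{EQ:backward} gives $v=v'$.

(a)$\Rightarrow$(c). By \eqref{EQ:amenable}, every amenable $u$ over $q$ satisfies $u(-t)\in u^*(-t)+\mathcal C$.

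(c)$\Rightarrow$(a). Given $\zeta$, choose trajectories $u_n$ with $u_n(-n)\in u^*(-n)+\mathcal C$ and $\Pi u_n(0)\to\zeta$. By \eqref{EQ:H3},
\[
\delta\|u_n-u^*\|_{-n,0}^2\le|u_n(0)-u^*(0)|_-^2,
\]
so Lemma \ref{LEM:limit} applies.

(a)$\Rightarrow$(b). Put $u(t)=\psi^t(q,x)$ and fix an amenable $u^*$ over $q$. Using (a) at $\vartheta^nq$, choose an amenable $v_n$ over $q$ with $\Pi v_n(n)=\Pi u(n)$. By \eqref{EQ:track}, there is $K$ that bounds $\|v_n-u^*\|_{-\infty,0}$ and $\|v_n-u\|_{0,n}$ for all $n\ge1$. For $m\ge n$, inequality \eqref{EQ:backward} gives
\[
\|v_n-v_m\|_{-\infty,0}^2\le e^{-\kappa n}\|v_n-v_m\|_{-\infty,n}^2\le8K^2e^{-\kappa n}.
\]
By Lemma \ref{LEM:L2}, $v_n$ converges locally uniformly to an amenable $v$, and $\|v-u\|_{0,\infty}\le K$.

(b)$\Rightarrow$(a). The set $\Pi\Am(q)$ is non-empty and closed, so it suffices to show that it is open. For $u(t)=\psi^t(q,x)$ let $v$ be as in (b), and put $\pi(x):=v(0)$. Since $[u-v]_r\to0$ along a sequence $r\to\infty$, we have
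\begin{equation}\label{EQ:positive}
[u-v]_t\ge\delta\|u-v\|_{t,\infty}^2\qquad(t\ge0).
\end{equation}
In particular, Lemma \ref{LEM:track} applies to $u$ and $v$.

Fix an amenable $u^*$ and put $m_0=u^*(0)$. By \eqref{EQ:track} and Lemma \ref{LEM:L2}, $\pi(x)\to m_0$ as $x\to m_0$. Choose $\varepsilon\in(0,1]$ such that $|x-m_0|\le2\varepsilon$ implies $|\pi(x)-m_0|\le1$. Put
\[
\mathfrak B:=\{m\in\Am(q)\mid|m-m_0|\le\varepsilon\}.
\]
By \eqref{EQ:amenable}, $|m-m'|_+\le|m-m'|_-$ for $m,m'\in\mathfrak B$.

Let $\gamma\in\HH^-$ with $|\gamma|\le\varepsilon$. For $m\in\mathfrak B$ consider the set
\[
\{a\in\HH^+\mid|a-m_0^+|\le\varepsilon,\ |a-m|_+\le|m_0+\gamma-m|_-\}.
\]
These sets are closed, bounded and convex, hence weakly compact. By Kirszbraun's theorem for the norms $|\cdot|_\pm$, they have the finite intersection property. Let $a$ be a common point and put $x=a+m_0^-+\gamma$. Then
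\begin{equation}\label{EQ:Kirsz}
|x-m_0|\le2\varepsilon,\qquad V(x-m)\le0\quad\text{for all }m\in\mathfrak B.
\end{equation}

Taking $m=m_0$ we see that $d=x-m_0$ satisfies $|d|_+\le|d|_-=|\gamma|_-$. Therefore
\[
|Pd|^2\le p(|d|_+^2+|d|_-^2)\le2p^2|\gamma|^2.
\]
Let $v$ be the trajectory from (b) for this $x$. Inequality \eqref{EQ:junction} with $s=0$ gives
\[
\delta\|v-u^*\|_{-\infty,0}^2\le\big(Pd,\,d-2(\pi(x)-m_0)\big)\le4|Pd|\le6p|\gamma|.
\]
By Lemma \ref{LEM:L2}, it follows that $\pi(x)\in\mathfrak B$ whenever $|\gamma|$ is small enough. Then \eqref{EQ:Kirsz} and \eqref{EQ:positive} force $x=\pi(x)$. Thus $\Pi m_0+\gamma\in\Pi\Am(q)$ for all small $\gamma$.\qed
\end{pfA}

\begin{remark}
Suppose that the maps $\psi^t(q,\cdot)$, $0\le t\le1$, $q\in\QQ$, have a common Lipschitz constant. Then $e^{\nu t}|u(t)-v(t)|\le\mathrm{const}\cdot\|u-v\|_{t-1,t}$ for any two trajectories over $q$. In this case \eqref{EQ:amenable} shows that $\Phi(q,\cdot)$ is Lipschitz, and (b) gives the pointwise estimate $|\psi^t(q,x)-v(t)|=o(e^{-\nu t})$.
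\end{remark}

\section{Semilinear cocycles}\label{SEC:semilinear}

In this section the cocycle is generated by \eqref{EQ:semilinear}, and $T_\lambda(\cdot)$ is the semigroup generated by $A_\lambda$.

\subsection{Linear part}

Let $w\in\mathcal D(A)$. By the variation of constants formula, $\psi^t(q,x+w)-\psi^t(q,x)$ has a right derivative at $t=0$, equal to $Aw+B(f(q,x+w)-f(q,x))$. Hence \textbf{(H3)} implies
\begin{equation}\label{EQ:inf}
2\big(Pw,(A+\nu I)w+B(f(q,x+w)-f(q,x))\big)\le-\delta|w|^2
\end{equation}
for all $q$, $x$ and $w\in\mathcal D(A)$. This yields a Lyapunov inequality for $A_\lambda$, although $f$ need not have a derivative.

\begin{lemma}\label{LEM:Lyap}
There is $\lambda_0$ such that for $\lambda\ge\lambda_0$
\begin{equation}\label{EQ:Lyap}
2(Pw,A_\lambda w)\le-\tfrac\delta2|w|^2\qquad(w\in\mathcal D(A)).
\end{equation}
\end{lemma}
\begin{proof}
Fix $q$ and choose $\rho>0$ such that $|f(q,w)-f(q,0)|\le1$ for $|w|=\rho$. For such $w\in\mathcal D(A)$, inequality \eqref{EQ:inf} gives
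\[
2(Pw,(A+\nu I)w)\le-\delta|w|^2+\frac2\rho|B^*Pw|\,|w|\le-\frac\delta2|w|^2+\frac2{\delta\rho^2}|B^*Pw|^2.
\]
By homogeneity this holds on all of $\mathcal D(A)$. Take $\lambda_0=(\delta\rho^2)^{-1}$.\qed
\end{proof}

Fix $\lambda\ge\lambda_0$ and a trajectory $\bar u$ over $q$ on a compact interval $J$. Put
\[
F(t,w):=e^{\nu t}\big(f(\vartheta^tq,\bar u(t)+e^{-\nu t}w)-f(\vartheta^tq,\bar u(t))\big)+\lambda B^*Pw.
\]
The function $\bar u+e^{-\nu t}w$ is a trajectory on $J$ exactly when $w$ is a mild solution of
\begin{equation}\label{EQ:w}
\dot w=A_\lambda w+BF(t,w).
\end{equation}
Since $F$ is continuous and $F(t,0)=0$, there is $\eta>0$ such that
\begin{equation}\label{EQ:eta}
|F(t,w)|\le1\qquad(t\in J,\ |w|\le\eta).
\end{equation}
Finally, \eqref{EQ:inf} shows that for $w=w_1-w_2\in\mathcal D(A)$
\begin{equation}\label{EQ:infF}
2\big(Pw,A_\lambda w+B(F(t,w_1)-F(t,w_2))\big)\le-\delta|w|^2.
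\end{equation}

\subsection{A variational inequality}

We use the theorem of Browder and Hartman--Stampacchia \cite{Br,HS}. Let $\mathcal K$ be a non-empty closed bounded convex subset of a Hilbert space $X$. Let $\mathcal M\colon\mathcal K\to X$ be continuous and \textit{monotone}, that is, $\langle\mathcal Mz_1-\mathcal Mz_2,z_1-z_2\rangle\ge0$. Then there is $z\in\mathcal K$ such that
\begin{equation}\label{EQ:VI}
\langle\mathcal Mz,\tilde z-z\rangle\ge0\qquad\text{for all }\tilde z\in\mathcal K.
\end{equation}

\begin{proposition}\label{PROP:semiS}
Under \textbf{(H2b)} all the maps $G_{\tau,q,x}$ are onto.
\end{proposition}
\begin{proof}
Fix $\lambda\ge\lambda_0$ for which $A_\lambda$ has dense range. By Propositions \ref{PROP:A2} and \ref{PROP:A1}, property \textbf{(UN)} holds and
\begin{equation}\label{EQ:linonto}
\Pi T_\lambda(\tau)\HH^-=\HH^-.
\end{equation}
Take $\bar u(t)=\psi^t(q,x)$ on $J=[0,\tau]$. We show that for all small $\gamma\in\HH^-$ equation \eqref{EQ:w} has a mild solution with
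\begin{equation}\label{EQ:BVP}
w(0)\in\HH^-,\qquad\Pi w(\tau)=\gamma.
\end{equation}
Since $x$ is arbitrary, this means that the range of each $G_{\tau,q,x}$ is open. Lemma \ref{LEM:G} then finishes the proof.

\textit{Step 1: energy inequalities.} Let $X=\HH^-\times L_2(0,\tau;\Xi)$. For $z=(b,\xi)\in X$ put
\[
w_z(t):=T_\lambda(t)b+\int_0^tT_\lambda(t-s)B\xi(s)ds.
\]
The map $z\mapsto w_z$ is linear and bounded from $X$ to $C(J;\HH)$. Let $z_1,z_2\in X$, $z=z_1-z_2=(b,\xi)$ and $w=w_z$. We claim that
\begin{gather}
|b|_-^2+\delta\int_0^\tau|w|^2dt\le|w(\tau)|_-^2+2\int_0^\tau\big(Pw,B(\xi-F(t,w_{z_1})+F(t,w_{z_2}))\big)dt,\label{EQ:E1}\\
\frac\delta2\int_0^\tau|w|^2dt\le|w(\tau)|_-^2+2\int_0^\tau(Pw,B\xi)dt.\label{EQ:E2}
\end{gather}
To see this, approximate $b$ by vectors from $\mathcal D(A)$ and $\xi$ by $C^1$ functions $\xi_k$. The corresponding classical solutions $w_k$ converge to $w$ uniformly and satisfy
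\[
\tfrac d{dt}V(w_k)=2(Pw_k,A_\lambda w_k+B\xi_k).
\]
Estimate the right side by \eqref{EQ:infF} for the pair $w_{z_2}+w_k$, $w_{z_2}$, or by \eqref{EQ:Lyap}. Then integrate and let $k\to\infty$, using the continuity of $F$. The claim follows because $V(b)=-|b|_-^2$ and $V(w(\tau))\ge-|w(\tau)|_-^2$.

\textit{Step 2: the monotone operator.} The set
\[
\mathcal K:=\{z=(b,\xi)\in X\mid|\xi(t)|\le1\text{ a.e.},\ \max_J|w_z|\le\eta\}
\]
is closed, bounded and convex, and it contains $0$. Write $\langle x,y\rangle_-:=-(Px^-,y^-)$. Define $\mathcal M\colon\mathcal K\to X$ by
\[
\langle\mathcal Mz,z'\rangle:=\int_0^\tau\big(Pw_{z'},B(\xi-F(t,w_z))\big)dt+\langle w_z(\tau)-\gamma,w_{z'}(\tau)\rangle_-\qquad(z'\in X).
\]
If $z_k\to z$, then $w_{z_k}\to w_z$ and $F(t,w_{z_k})\to F(t,w_z)$ uniformly on $J$. So $\mathcal M$ is continuous. In the notation of Step 1, inequality \eqref{EQ:E1} gives
\begin{equation}\label{EQ:mono}
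2\langle\mathcal Mz_1-\mathcal Mz_2,z_1-z_2\rangle\ge|b|_-^2+\delta\int_0^\tau|w|^2dt+|w(\tau)|_-^2.
\end{equation}
Thus $\mathcal M$ is monotone. From now on $z=(b,\xi)$ is a solution of \eqref{EQ:VI} and $w=w_z$.

\textit{Step 3: the constraint on $w$ is inactive.} Taking $\tilde z=0$ in \eqref{EQ:VI} gives $\langle\mathcal Mz,z\rangle\le0$. Also $\langle\mathcal M0,z\rangle=-\langle\gamma,w(\tau)\rangle_-$. Hence \eqref{EQ:mono} for the pair $z,0$ yields
\begin{equation}\label{EQ:small}
|b|_-^2+\delta\int_0^\tau|w|^2dt\le2\langle\gamma,w(\tau)\rangle_--|w(\tau)|_-^2\le|\gamma|_-^2.
\end{equation}
Let $N=\max_J\|T_\lambda(t)\|$. Since $|\xi|\le1$, we have
\[
|w(t)|\le N|w(s)|+N\|B\|(t-s)\qquad(s\le t).
\]
Fix $h\in(0,\tau)$ with $N\|B\|h\le\eta/2$. For $t\le h$ take $s=0$. For $t>h$ use \eqref{EQ:small} to choose $s\in[t-h,t]$ with $|w(s)|^2\le|\gamma|_-^2/(\delta h)$. In view of \eqref{EQ:small} and \textbf{(UN)}, we conclude that $\max_J|w|<\eta$ for all sufficiently small $\gamma$.

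\textit{Step 4: $w$ solves the problem.} Put $\xi'(t)=F(t,w(t))-\xi(t)$. By \eqref{EQ:linonto} we can choose $b'\in\HH^-$ so that $z'=(b',\xi')$ satisfies
\[
\Pi w_{z'}(\tau)=\gamma-\Pi w(\tau).
\]
By \eqref{EQ:eta}, $|\xi+\varepsilon\xi'|\le1$ for $0\le\varepsilon\le1$. Together with Step 3 this shows that $z+\varepsilon z'\in\mathcal K$ for small $\varepsilon>0$. Therefore \eqref{EQ:VI} and \eqref{EQ:E2} give
\[
0\le2\langle\mathcal Mz,z'\rangle=-2\int_0^\tau(Pw_{z'},B\xi')dt-2|w_{z'}(\tau)|_-^2\le-\frac\delta2\int_0^\tau|w_{z'}|^2dt.
\]
So $w_{z'}\equiv0$. It follows that $b'=0$, $\Pi w(\tau)=\gamma$ and $w=w_{z+z'}$. Since $z+z'=(b,F(\cdot,w))$, the function $w$ is a mild solution of \eqref{EQ:w} satisfying \eqref{EQ:BVP}.\qed
\end{proof}

\subsection{Necessity of the range condition}

\begin{proposition}\label{PROP:semiN}
If some $\Pi\Am(q)$ has an interior point, then $A_\lambda$ has a bounded inverse for all $\lambda\ge\lambda_0$.
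\end{proposition}
\begin{proof}
Let $u^*$ be an amenable trajectory over $q$ for which $\Pi u^*(0)$ is an interior point. By Lemma \ref{LEM:closed}, \textbf{(UN)} holds. Suppose that the claim fails for some $\lambda\geq\lambda_0$. By Propositions \ref{PROP:A2} and \ref{PROP:A1}, for every $h>0$ there is a unit vector $\gamma_h\in\HH^-$ such that
\begin{equation}\label{EQ:gammah}
-V(y)\le|T_\lambda(h)y-s\gamma_h|_-^2\qquad(y\in\HH,\ s\in\RR).
\end{equation}

Define $F$ and $\eta$ for $\bar u=u^*$ and $J=[-1,0]$. By Lemma \ref{LEM:closed} there is $s>0$, independent of $h$, with the following property. The amenable trajectory $u_h$ with $\Pi u_h(0)=\Pi u^*(0)+s\gamma_h$ exists and stays within $\eta$ of $u^*$ on $J$.

The function $w_h=e^{\nu t}(u_h-u^*)$ solves \eqref{EQ:w}. By \eqref{EQ:eta},
\[
w_h(0)=T_\lambda(h)w_h(-h)+O(h)\qquad(h\to0+).
\]
Since $\Pi w_h(0)=s\gamma_h$, inequalities \eqref{EQ:amenable} and \eqref{EQ:gammah} give
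\[
\delta\|u_h-u^*\|_{-\infty,-h}^2\le-V(w_h(-h))=:\varepsilon_h,\qquad\varepsilon_h=O(h^2).
\]
By Lemma \ref{LEM:L2}, $u_h(0)\to u^*(0)$ as $h\to0+$. This contradicts $|\Pi u_h(0)-\Pi u^*(0)|=s$.\qed
\end{proof}

\section{Differentiable cocycles and proofs of the main results}\label{SEC:diff}

Let the cocycle be differentiable, let $t>0$, and put $L=e^{\nu t}D\psi^t(q,x)$. Apply \textbf{(H3)} to the trajectories from $x+\varepsilon w$ and $x$, divide by $\varepsilon^2$ and use Fatou's lemma. This gives
\[
V(Lw)+\delta\int_0^te^{2\nu s}|D\psi^s(q,x)w|^2ds\le V(w).
\]
By the chain rule and the local boundedness of the derivative, $|Lw|\le\mathrm{const}\cdot|D\psi^s(q,x)w|$ for $0\le s\le t$. Hence $L$ satisfies the hypothesis \eqref{EQ:Stein} of Proposition \ref{PROP:A1}.

\begin{proposition}\label{PROP:diffS}
\textbf{(H2c)} implies \textbf{(S)}.
\end{proposition}
\begin{proof}
Let $n$ be as in \textbf{(H2c)} and put $L(x)=e^{\nu n}D\psi^n(\vartheta^{-n}q,x)$. By Proposition \ref{PROP:A1}, \textbf{(UN)} holds and $\Pi L(x)|_{\HH^-}$ is onto $\HH^-$ for some $x$. These operators depend continuously on $x$, and they are bounded below because $|L(x)b|_-\ge|b|_-$ for $b\in\HH^-$. By the method of continuity (see \ref{SEC:linear}) they are all invertible. So each $G_{n,\vartheta^{-n}q,x}$ has open range by the inverse function theorem, and Lemma \ref{LEM:G} applies.\qed
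\end{proof}

\begin{proposition}\label{PROP:diffN}
Let the cocycle be differentiable. Let $u^*$ be an amenable trajectory over $q$ such that $\Pi u^*(0)$ is an interior point of $\Pi\Am(q)$. Then for every $t>0$ the spectrum of $L=e^{\nu t}D\psi^t(\vartheta^{-t}q,u^*(-t))$ is disjoint from the unit circle.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{LEM:closed}, \textbf{(UN)} holds, so Proposition \ref{PROP:A1} provides a vector $\gamma$ satisfying \eqref{EQ:gamma}. For small $s>0$ let $u_s$ be the amenable trajectory with $\Pi u_s(0)=\Pi u^*(0)+s\gamma$. Put
\[
d_s=e^{-\nu t}(u_s(-t)-u^*(-t))\ne0.
\]
As $s\to0$ we have $u_s\to u^*$ locally uniformly, and therefore $\Pi Ld_s-s\gamma=o(|d_s|)$. By \eqref{EQ:amenable} and \eqref{EQ:gamma},
\[
\delta\|u_s-u^*\|_{-t-1,-t}^2\le-V(d_s)\le|Ld_s-s\gamma|_-^2=o(|d_s|^2).
\]
On the other hand, the derivative of the cocycle for times in $[0,1]$ is bounded near the compact piece $\{(\vartheta^rq,u^*(r))\mid-t-1\le r\le-t\}$. So $|d_s|\le\mathrm{const}\cdot|u_s(r)-u^*(r)|$ for all such $r$ and all small $s$. This is a contradiction.\qed
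\end{proof}

\begin{pfB}
Property \textbf{(S)} holds by Lemma \ref{LEM:G}, Proposition \ref{PROP:semiS} or Proposition \ref{PROP:diffS}. Item 1) of Theorem \ref{TH:main} now follows from Proposition \ref{PROP:exist} and Lemma \ref{LEM:closed}. Item 2) is Proposition \ref{PROP:Phi}. Theorem \ref{TH:converse} consists of Propositions \ref{PROP:semiN} and \ref{PROP:diffN}.\qed
\end{pfB}

\begin{pfC}
In cases 1) and 2) fix $\lambda\ge\lambda_0$. For a regular point $z=-\nu+i\omega$ of $A$ write
\[
A_\lambda-i\omega I=(A-zI)\big(I-\lambda(A-zI)^{-1}BB^*P\big).
\]
In case 1) the last factor is invertible for a suitable $z$. In case 2) it is a compact perturbation of $I$. Its kernel lies in $\mathcal D(A)$ and is trivial by \eqref{EQ:Lyap}, so it is again invertible. In both cases $i\omega$ is a regular point of $A_\lambda$, and \textbf{(H2b)} follows from Proposition \ref{PROP:A2}.

In case 3) we use Kato's theorem \cite{Kato}: for an analytic semigroup, the inverse of $I+T(h)$ exists and is uniformly bounded for small $h>0$. Divide a trajectory on $[-n,0]$ into equal steps of small length $h$. For each step, $-1$ is not in the spectrum of the corresponding operator $e^{\nu h}D\psi^h$. The product of these operators is $e^{\nu n}D\psi^n$, so item 2) of Proposition \ref{PROP:A1} gives \textbf{(H2c)}.\qed
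\end{pfC}

\section{Examples}\label{SEC:examples}

\begin{example}[Arbitrary amenable sets]\label{EX:closed}
Let $Z$ be a closed subset of a Hilbert space $\mathbb X$. Put $d(x)=\operatorname{dist}(x,Z)$, or $d\equiv1$ if $Z$ is empty. Let $S_t$ be the right shift in $L_2(0,\infty)$. In $\HH=\mathbb X\oplus L_2(0,\infty)$ consider the Lipschitz semi-flow
\[
\psi^t(x,y)=(x,\ S_ty+d(x)\chi_{(0,t)}).
\]
The squared distance between two trajectories equals
\[
|x_1-x_2|^2+|y_1-y_2|^2+t|d(x_1)-d(x_2)|^2,
\]
which is non-decreasing in $t$. So \textbf{(H1)} and \textbf{(H3)} hold with $P=-I$, any $\nu>0$ and $\delta=2\nu$.

If $(x,y)$ lies on a trajectory defined on $\RR$, then $y=d(x)$ almost everywhere on $(0,\infty)$. This forces $x\in Z$ and $y=0$. Such points are stationary, so $\Am=Z\times\{0\}$.
\end{example}

\begin{example}[Discontinuity of $\Phi$]\label{EX:disc}
Let $\QQ=\RR\times\{0,1,\frac12,\frac13,\dots\}$ and $\vartheta^t(s,a)=(s+t,a)$. Take a continuous function $\rho$ supported in $[-1,0]$ with integral $1$. Define a continuous function on $\QQ$ by $g(s,0)=0$ and $g(s,1/n)=e^{-2s}\rho(s+n)$. The planar system
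\[
\dot\zeta=0,\qquad\dot y=-2y+g(\vartheta^tq)
\]
satisfies \textbf{(H3)} with $V=y^2-\zeta^2$, $\nu=1$ and $\delta=2$. A solution is amenable exactly when $y$ vanishes near $-\infty$, so all hypotheses of \cite[Theorem 1]{A1} hold. However, $\Phi((0,1/n),\zeta)=(\zeta,1)$ for all $n$, while $\Phi((0,0),\zeta)=(\zeta,0)$.
\end{example}

\begin{example}[Infinite rank and a non-Lipschitz nonlinearity]
In $\HH=L_2(\RR^d)^2$ consider
\[
x_t=\Delta x-kx-\phi(x)-y+g,\qquad y_t=x.
\]
Here $k>2$, $g\in L_2(\RR^d)$, and $\phi\colon\RR\to\RR$ is continuous and non-decreasing with $|\phi(s)|\le\mathrm{const}\cdot|s|$. This is a continuous dissipative perturbation of the analytic contraction semigroup generated by $\operatorname{diag}(\Delta,0)$. By \cite{Webb} it generates a semilinear semi-flow.

Take $V=|x|^2-|y|^2$ and $\nu=k/2$. For the difference $(x,y)$ of two solutions,
\[
\tfrac12\dot V+\nu V\le-\tfrac k2(|x|^2+|y|^2)-2(x,y)\le-(\tfrac k2-1)(|x|^2+|y|^2).
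\]
By Corollary \ref{COR:auto} and Theorem \ref{TH:tracking}, the amenable set is a graph over all $y\in L_2(\RR^d)$, and it tracks every solution.
\end{example}

\appendix
\section{Spectral properties of operators that decrease $V$}\label{SEC:linear}

Here only \textbf{(H1)} is assumed. The results are close to classical inertia theorems \cite{Cain} and to the theory of contractions in Krein spaces \cite{AI}. The proofs rest on the Potapov--Ginzburg transform from that theory. We include them because $P$ need not be invertible.

We use the \textit{method of continuity} in the following form. If a norm-connected set consists of operators that are bounded below, and one of them is invertible, then all of them are.

\begin{proposition}\label{PROP:A1}
Let $L\in\mathcal L(\HH)$ satisfy, for some $c>0$,
\begin{equation}\label{EQ:Stein}
V(Lw)+c|Lw|^2\le V(w)\qquad(w\in\HH).
\end{equation}
\begin{enumerate}
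\item[1)] The following conditions are equivalent, and they imply \textbf{(UN)}:
(i) the spectrum of $L$ omits a point of the unit circle;
(ii) it is disjoint from the unit circle;
(iii) $\Pi L\HH^-=\HH^-$.
\item[2)] If two operators satisfy \eqref{EQ:Stein} and these conditions, then so does their product.
\item[3)] If \textbf{(UN)} holds and these conditions fail, then there is a unit vector $\gamma\in\HH^-$ such that
\begin{equation}\label{EQ:gamma}
-V(w)\le|Lw-s\gamma|_-^2\qquad(w\in\HH,\ s\in\RR).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
1) Inequality \eqref{EQ:Stein} extends to the complexification. Suppose that $|z|=1$, $|w_n|=1$ and $Lw_n-zw_n\to0$. Then $V(Lw_n)-V(w_n)\to0$ and $|Lw_n|\to1$, contrary to \eqref{EQ:Stein}. So $zI-L$ is bounded below for $|z|=1$. By the method of continuity, (i) and (ii) are both equivalent to the invertibility of $I-L$.

Rewrite \eqref{EQ:Stein} as
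\begin{equation}\label{EQ:PG}
|Lw|_+^2+|w|_-^2+c|Lw|^2\le|w|_+^2+|Lw|_-^2,
\end{equation}
and for $0\le\theta\le1$ put
\[
R_\theta w:=\big(w^+-\theta(Lw)^+\big)+\big(\theta w^--(Lw)^-\big).
\]
Then $R_1=I-L$. By \eqref{EQ:PG} the operator $\Pi L|_{\HH^-}$ is injective, so $R_0$ is invertible exactly when (iii) holds.

If $|w_n|=1$ and $R_\theta w_n\to0$, then \eqref{EQ:PG} gives
\[
(1-\theta^2)|w_n|_-^2+c|Lw_n|^2\to0.
\]
Hence $w_n^+\to0$ and $\theta w_n^-\to0$. This shows that $R_\theta$ is bounded below for $\theta>0$, and also for $\theta=0$ if \textbf{(UN)} holds. In particular, (iii) implies that $R_1$ is invertible.

Conversely, let $R_1$ be invertible. Then so is $R_\theta$ for every $\theta>0$. Given $\zeta\in\HH^-$ and $0<\theta\le\frac12$, solve $R_\theta w=-\zeta$. Then $w^+=\theta(Lw)^+$ and $(Lw)^-=\zeta+\theta w^-$. By \eqref{EQ:PG},
\[
|w|_-^2+c|Lw|^2\le2|\zeta|_-^2+\tfrac12|w|_-^2.
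\]
Thus $c|(Lw)^-|^2\le2|\zeta|_-^2$ and $|(Lw)^--\zeta|_-\le2\theta|\zeta|_-$. As $\theta\to0$, the bounded family $(Lw)^-$ has $\zeta$ as its only weak limit point. So $c|\zeta|^2\le2|\zeta|_-^2$, which is \textbf{(UN)}. Now $R_0$ is bounded below, hence invertible, and (iii) follows.

2) Let $L_1,L_2$ be the two operators. Clearly $L_2L_1$ satisfies \eqref{EQ:Stein}. The operators $J_\theta=\Pi+\theta(I-\Pi)$, $0\le\theta\le1$, do not increase $V$. Hence $|L_2J_\theta L_1b|_-\ge|b|_-$ for $b\in\HH^-$. By \textbf{(UN)}, the operators $\Pi L_2J_\theta L_1|_{\HH^-}$ are bounded below. The one with $\theta=0$ is onto $\HH^-$, so the one with $\theta=1$ is onto as well.

3) Give $\HH$ the norm $(|\cdot|_+^2+|\cdot|_-^2)^{1/2}$. By \eqref{EQ:PG}, the rule $S(w^++(Lw)^-):=w^-$ defines a linear contraction from a subspace of $\HH$ to $(\HH^-,|\cdot|_-)$. The target is complete by \textbf{(UN)}. Extend $S$ to a contraction on the completion of $\HH$, by continuity on the closure of this subspace and by zero on its orthogonal complement.

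We have $S\Pi Lb=b$ for $b\in\HH^-$. Take $\zeta\in\HH^-\setminus\Pi L\HH^-$. The vector $\zeta-\Pi LS\zeta\in\HH^-$ is non-zero and lies in $\operatorname{Ker}S$. Let $\gamma$ be its normalization. Then $w^-=S(w^++(Lw)^--s\gamma)$, so
\[
|w|_-^2\le|w|_+^2+|Lw-s\gamma|_-^2.
\]
This is \eqref{EQ:gamma}.\qed
\end{proof}

\begin{proposition}\label{PROP:A2}
Let $A_0$ generate a $C_0$-semigroup $T_0(\cdot)$, and suppose that for some $\delta_0>0$
\[
2(Pw,A_0w)\le-\delta_0|w|^2\qquad(w\in\mathcal D(A_0)).
\]
Then for every $t>0$ the operator $L=T_0(t)$ satisfies \eqref{EQ:Stein}, and the following are equivalent:
\begin{enumerate}
\item[(a)] $A_0$ has dense range;
\item[(b)] some point of the imaginary axis is regular for $A_0$;
\item[(c)] every point of the imaginary axis is regular for $A_0$;
\item[(d)] $I-T_0(t)$ is invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
Integration gives $V(Lw)+\delta_0\int_0^t|T_0(s)w|^2ds\le V(w)$. Since $|Lw|\le\mathrm{const}\cdot|T_0(s)w|$ for $0\le s\le t$, we get \eqref{EQ:Stein}.

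In the complexification, $2\operatorname{Re}(Pw,(A_0-i\omega I)w)\le-\delta_0|w|^2$. Hence
\[
|(A_0-i\omega I)w|\ge\frac{\delta_0}{2p}|w|\qquad(\omega\in\RR).
\]
So $A_0$ is injective with closed range, and (a) means that $0$ is a regular point. At regular points of the imaginary axis the resolvent has norm at most $2p/\delta_0$. By the Neumann series, (b) implies (c). Thus (a), (b) and (c) are equivalent.

Finally, the Gearhart--Pr\"uss theorem \cite{Pruss} states that $I-T_0(t)$ is invertible if and only if the points $2\pi ik/t$, $k\in\mathbb Z$, are regular for $A_0$ and the resolvent is bounded on them. This gives (c)$\Rightarrow$(d)$\Rightarrow$(b).\qed
\end{proof}

\end{document}
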